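\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{metatheorem}{Metatheorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathbf X}
\newcommand{\XX}{\mathbb X}
\newcommand{\U}{\mathcal U}
\newcommand{\NN}{\mathcal N}
\newcommand{\MM}{\mathscr M}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\title{Non-autonomous rough PDEs with critical noise\\ and a weighted dyadic estimate}
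\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the rough parabolic equation $du_t=(L_tu_t+N(u_t))dt+\sum_iF_i(u_t)d\X^i_t$ on a scale of Banach spaces, where $F$ lowers the spatial regularity by $\sigma\in(1/3,1/2]$. The known mild theory requires $\X$ to be $\gamma$-H\"older with $\gamma>\sigma$. We prove local well-posedness at the endpoint $\gamma=\sigma$, provided that the principal part of $F$ is small relative to the H\"older constant of $\X$. We also treat paths which are $\sigma$-H\"older only on average over dyadic partitions. These include almost every fractional Brownian rough path with Hurst index $H=\sigma$. As a consequence, parabolic systems with small, fully nonlinear Brownian gradient noise can be solved pathwise, with no transport structure. Counterexamples show that the exponent is optimal and that smallness cannot be dropped.
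\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Motivations}

Consider the equation
\begin{equation}\label{eq}
du_t=\big(L_tu_t+N(u_t)\big)dt+\sum_{i=1}^dF_i(u_t)\,d\X^i_t,\qquad u_0=x,
\end{equation}
on a scale of Banach spaces $(\B_\theta)_{\theta\in\R}$. The parabolic operators $L_t$ lower the index $\theta$ by one, the coefficients $F_i$ lower it by $\sigma$, and $\X=(X,\XX)$ is a rough path of H\"older regularity $\gamma>1/3$. We ask how large $\sigma$ may be.

The mild approach to \eqref{eq} goes back to Gubinelli and Tindel \cite{GT}; see also \cite{Deya,GH}. Gerasimovi\v cs, Hocquet and Nilssen \cite[Theorem~2.15]{GHN} proved that \eqref{eq} has a unique local solution whenever $\sigma<\gamma$. Later work has dealt with global existence \cite{HeN}, quasilinear equations \cite{HoN}, regularities $\gamma>1/4$ \cite{BGV,VF} and drivers with jumps \cite{BGL}. As far as we know, no general result in this line goes beyond $\sigma<\gamma$. The strict inequality gives the rough convolution a small norm on short time intervals, and the fixed point argument rests on this.

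The restriction excludes the most common unbounded noise. A first order coefficient in a second order equation has $\sigma=1/2$, whereas Brownian motion is $\gamma$-H\"older only for $\gamma<1/2$. It\^o calculus handles this case under a stochastic parabolicity condition \cite{BV,AV}, and the problem of recovering such results in the rough setting is raised in \cite[Remark~2.17]{GHN}. The pathwise theories that do allow gradient noise use the structure of the equation. They rely on energy estimates for transport noise \cite{BG,DGHT,HH,NV}, or on characteristics and comparison principles for scalar equations \cite{LS,CFO,BKMZ}. These tools are not available for general systems.

Our results can be summarized as follows (see Theorems \ref{thm:main}, \ref{thm:gauss}, \ref{thm:system} and Proposition~\ref{prop:sharp}).

\begin{metatheorem}
Let $\sigma\in(1/3,1/2]$, and let $F$ be a nonlinearity of order $\sigma$ whose principal part has size $\eps$.
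\begin{enumerate}[label=(\alph*)]
\item If $\X$ is $\sigma$-H\"older with constant $K$ and $\eps K$ is small, then \eqref{eq} is locally well-posed in $\B_0$. This contains the case $\sigma<\gamma\le1/2$ of \cite{GHN}.
\item If $\eps$ is below a deterministic threshold, the same holds for almost every fractional Brownian rough path with $H=\sigma$, for all slightly more regular initial data.
\item Well-posedness can fail if $\sigma>\gamma$, or if $\sigma=\gamma$ and $\eps K$ is large. The extra regularity in (b) cannot be removed for Brownian motion.
\end{enumerate}
\end{metatheorem}

Let us describe the proof. At the critical exponent every time scale contributes equally. We therefore attach two numbers to each dyadic interval $I=[s,t]$: a high norm of the smoothed state $S_{t,s}u_s$, where $S$ is the propagator of $(L_t)$, and a low norm of the remainder in a second order expansion over $I$. These numbers satisfy a closed system of inequalities with coefficients of size $\eps|I|^{-\sigma}|\X|_I$. In case (a) all coefficients are small. In case (b) they are unbounded, but the system is causal, so only products over \emph{disjoint} intervals matter. We absorb these products into a weight, defined by a supremum over dyadic partitions. For Gaussian paths the weight grows at most like a small power of the scale.

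Several ingredients are borrowed. The construction of solutions by a second order scheme is due to Davie \cite{Davie}, and was used for parabolic equations by Deya \cite{Deya}. Dyadic sewing against a smoothing family appears in \cite{GT,GHN}. Our weight plays the role of Bielecki's exponential weight \cite{Bie}. The counting argument that bounds it is the one used for greedy lattice animals \cite{CGGK}.

Section \ref{sec:results} contains the setting and the statements. Section \ref{sec:dyadic} proves the a priori estimate, and Section \ref{sec:controlled} constructs the rough convolution. The main theorem is proved in Section \ref{sec:proof}. Gaussian paths, applications and counterexamples are treated in Section \ref{sec:examples}.

\subsection{General notation}

The time horizon is $1$, which is no restriction after rescaling. We write $\delta u_{t,s}=u_t-u_s$. An interval $I=[s_I,t_I]$ has length $|I|$, and two-parameter objects are also indexed by intervals, as in $S_I=S_{t_I,s_I}$ and $X_I=\delta X_{t_I,s_I}$. The \emph{dyadic intervals} are the intervals $[k2^{-n},(k+1)2^{-n}]\subset[0,1]$, and their endpoints are the \emph{dyadic times}. A \emph{dyadic partition} is a finite partition into dyadic intervals, possibly of different lengths. The spaces $\R^d$ and $\R^{d\times d}$ carry the $\ell^1$ norm. Finite products of the spaces $\B_\theta$ carry the maximum norm.

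\section{Settings and main results}\label{sec:results}

Throughout the paper we fix
\begin{equation}\label{param}
\tfrac13<\sigma\le\tfrac12,\qquad 0<b\le\sigma-\tfrac13,\qquad 0\le\kappa\le\tfrac b{100},\qquad\gamma:=\sigma-\kappa .
\end{equation}
In particular $3b\le3\sigma-1\le\sigma$. The H\"older endpoint corresponds to $\kappa=0$.

\subsection{Functional analytic framework}

Let $(\B_\theta,|\cdot|_\theta)_{\theta\in\R}$ be a monotone family of interpolation spaces \cite[Definition~2.1]{GHN}. Thus, for $\theta\le\theta'$, the space $\B_{\theta'}$ embeds densely and continuously in $\B_\theta$, and
\begin{equation}\label{interp}
|x|_{(1-\vartheta)\theta+\vartheta\theta'}\le C\,|x|_\theta^{1-\vartheta}|x|_{\theta'}^{\vartheta},\qquad\vartheta\in[0,1].
\end{equation}
Consequently, a sequence that converges in $\B_\theta$ and is bounded in $\B_{\theta'}$ converges in $\B_{\theta''}$ for every $\theta''<\theta'$. Four levels occur constantly, and we abbreviate
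\[
\B_{(j)}:=\B_{b-j\sigma},\qquad|\cdot|_{(j)}:=|\cdot|_{b-j\sigma},\qquad j=0,1,2,3 .
\]
The operators $L_t$ enter only through their propagator.

\begin{ass}\label{ass:S}
The linear operators $(S_{t,s})_{0\le s\le t\le1}$ satisfy $S_{t,t}=\id$ and $S_{t,s}=S_{t,r}S_{r,s}$. For $-3\sigma<\theta\le\theta'\le b$ and $s<t$,
\begin{equation}\label{smooth}
|S_{t,s}x|_{\theta'}\le C(t-s)^{\theta-\theta'}|x|_\theta,\qquad
|(S_{t,s}-\id)x|_\theta\le C(t-s)^{\theta'-\theta}|x|_{\theta'},
\end{equation}
where the second bound is required only if $\theta'-\theta\le1$.
\end{ass}

These are the standard estimates \cite[(2.2)]{GHN} for a propagator on the range $(-3\sigma,0]$. By density they imply strong continuity. A constant is called \emph{structural} if it depends only on $\sigma$, $b$, the embedding constants and the constants in \eqref{interp} and \eqref{smooth}. We write $\lesssim$ for an inequality up to a structural constant.

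\subsection{Rough paths that are H\"older on average}

The space $\mathscr C^\gamma$ consists of the pairs $\X=(X,\XX)$ with
\[
\varrho_\gamma(\X):=\sup_I\frac{|X_I|}{|I|^{\gamma}}+\sup_I\frac{|\XX_I|}{|I|^{2\gamma}}<\infty,\qquad
\XX^{ij}_{t,s}-\XX^{ij}_{t,r}-\XX^{ij}_{r,s}=\delta X^i_{t,r}\,\delta X^j_{r,s}.
\]
We do not assume that $\X$ is geometric. Put $|\X|_I:=\max(|X_I|,|\XX_I|^{1/2})$.

\begin{defn}\label{def:M}
Let $K>0$ and $M\ge1$. We write $\X\in\MM^\sigma_\kappa(K,M)$ if $\X\in\mathscr C^{\gamma}$, $\varrho_\gamma(\X)\le M$, and every dyadic partition $\pi$ of $[0,1]$ satisfies
\begin{equation}\label{average}
\prod_{J\in\pi}m_J\le M\,2^{\kappa\,\#\pi},\qquad\text{where}\quad m_J:=\max\Big\{1,\frac{|\X|_J^2}{K^2|J|^{2\sigma}}\Big\}.
\end{equation}
\end{defn}

Thus the $\sigma$-H\"older quotient may exceed $K$, but not by much on average. Endpoint Besov regularity \cite{FS} controls averages over intervals of one length, while \eqref{average} allows all lengths to be mixed.

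\subsection{Assumptions and main results}

\begin{ass}\label{ass:F}
The map $N\colon\B_0\to\B_{b-1}$ is Lipschitz on bounded sets, and $F=(F_1,\dots,F_d)$ has the following properties.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} For $\theta\in[b-2\sigma,b]$, the map $F_i\colon\B_\theta\to\B_{\theta-\sigma}$ is three times differentiable. It is bounded on bounded sets, and so are its three derivatives.
\item\label{F2} There is $\eps>0$ such that for every $R$ there is $C_R$ with
\begin{align*}
|F_i(z)|_{b-\sigma}&\le\eps|z|_b+C_R,\\
|DF_i(z)v|_{\theta-\sigma}&\le\eps|v|_\theta+C_R(1+|z|_\theta)\,|v|_{\theta-\sigma},
\end{align*}
for all $\theta\in\{b,b-\sigma,b-2\sigma\}$, $v\in\B_\theta$ and $z\in\B_b$ with $|z|_0\le R$.
\end{enumerate}
\end{ass}

The number $\eps$ measures only the principal part of $F$. Every linear operator of order $\sigma$ satisfies \ref{F2}. For a nonlinear differential operator it is a standard tame estimate; see Section \ref{sec:system}. We set
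\[
G_{ij}(z):=DF_i(z)F_j(z),\qquad g_I(z):=F(z)\cdot X_I+G(z):\XX_I=\sum_iF_i(z)X^i_I+\sum_{i,j}G_{ij}(z)\XX^{ij}_I .
\]

\begin{defn}\label{def:sol}
A continuous $\B_0$-valued path $u$ is \emph{controlled} if, on compact time intervals,
\begin{equation}\label{controlled}
|\delta u_{t,s}|_{-\sigma}\le C|t-s|^\gamma,\qquad|R^u_{t,s}|_{-2\sigma}\le C|t-s|^{2\gamma},
\end{equation}
where $R^u_{t,s}:=\delta u_{t,s}-F(u_s)\cdot\delta X_{t,s}$. It is a \emph{solution} of \eqref{eq} if in addition
\[
u_t=S_{t,0}x+\int_0^tS_{t,r}N(u_r)\,dr+\int_0^tS_{t,r}F(u_r)\cdot d\X_r .
\]
The last integral is the limit in $\B_{(3)}$ of $\sum_{J\in\pi}S_{t,s_J}g_J(u_{s_J})$ along partitions of $[0,t]$ with vanishing mesh. It exists by Lemma \ref{lem:int}.
\end{defn}

For $\kappa=0$, condition \eqref{controlled} says exactly that $(u,F(u))$ belongs to the space $\mathcal D^{2\gamma}_{X,0}$ of \cite[Definition~4.3]{GHN}. The notion of solution is then the one used there.

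\begin{thm}[Solvability with critical noise]\label{thm:main}
Let Assumptions \ref{ass:S} and \ref{ass:F} hold. There is a structural constant $c_*>0$ such that the following is true whenever
\[
\X\in\MM^\sigma_\kappa(K,M),\qquad\eps K\le c_*,\qquad x\in\B_{2\kappa}.
\]
\begin{enumerate}[label=(\roman*)]
\item Equation \eqref{eq} has a solution $u$ of which every other solution is a restriction. Either $u$ is defined on $[0,1]$, or it is defined on some $[0,\tau)$ and $\limsup_{t\uparrow\tau}|u_t|_0=\infty$. Moreover $u_t\in\B_{b/8}$ for $t>0$.
\item Suppose that $u$ is defined on $[0,T]$. Let $x^k\to x$ in $\B_{2\kappa}$, and let $\X^k\in\MM^\sigma_\kappa(K,M)$ converge pointwise to $\X$. Then the corresponding solutions exist on $[0,T]$ for large $k$ and converge to $u$ in $C([0,T];\B_0)$. For fixed $\X$, the solution map into $C([0,T];\B_0)$ is Lipschitz on a neighbourhood of $x$ in $\B_{2\kappa}$.
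\end{enumerate}
\end{thm}

\begin{cor}[The H\"older endpoint]\label{cor:holder}
Let $\X\in\mathscr C^\sigma$ and $K_0:=\lim_{h\to0}\sup_{|I|\le h}|I|^{-\sigma}|\X|_I$. If $\eps K_0<c_*$, then Theorem \ref{thm:main} applies with $\kappa=0$, for every $x\in\B_0$. In particular no smallness is needed when $\X$ is a limit of smooth rough paths in $\mathscr C^\sigma$.
\end{cor}

\begin{proof}
Take $K>K_0$ with $\eps K\le c_*$. Only finitely many dyadic intervals have $m_J>1$, so \eqref{average} holds with $\kappa=0$ and some $M$. Limits of smooth rough paths have $K_0=0$.
\end{proof}

\begin{rem}[The subcritical case]
Suppose, as in \cite[Theorem~2.15]{GHN}, that $\X\in\mathscr C^\sigma$, that $N$ maps $\B_0$ to $\B_{-\delta}$ with $\delta<1$, and that $F$ loses only $\sigma_0<\sigma$ on all levels $\theta\ge-2\sigma$. Choose $b\le\min(\sigma-\frac13,1-\delta,\sigma-\sigma_0)$. For $|z|_0\le R$ and the three values of $\theta$ in \ref{F2}, we have $|F(z)|_{b-\sigma}\le C_R$ and $|DF(z)v|_{\theta-\sigma}\le C_R|v|_{\theta-b}$. By \eqref{interp}, \ref{F2} holds for \emph{every} $\eps>0$. So Corollary \ref{cor:holder} contains that theorem for H\"older exponents in $(1/3,1/2]$.
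\end{rem}

The next result is the reason for allowing $\kappa>0$.

\begin{thm}\label{thm:gauss}
Let $\mathbf B$ be the canonical lift of a $d$-dimensional fractional Brownian motion with Hurst index $H\in(1/3,1/2]$, or the It\^o lift of Brownian motion if $H=1/2$. There is a deterministic constant $K_{H,d}$ such that, for every $\kappa\in(0,H-\frac13)$, almost surely $\mathbf B\in\MM^H_\kappa(K_{H,d}/\kappa,M)$ for some random $M<\infty$.
\end{thm}

\subsection{An illustrating example: systems with nonlinear gradient noise}

Let $u$ map the torus $\T^\ell$ to $\R^\nu$, and let $f_i(\xi,u,p)$, $0\le i\le d$, be smooth $\R^\nu$-valued functions. Consider
\begin{equation}\label{system}
du=\big(\Delta u+f_0(\xi,u,\nabla u)\big)dt+\sum_{i=1}^df_i(\xi,u,\nabla u)\,d\mathbf B^i_t,
\end{equation}
where $\mathbf B$ is the It\^o or the Stratonovich Brownian rough path.

\begin{thm}\label{thm:system}
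There is $c_d>0$, depending only on $d$, with the following property. Let $0<\eta\le1/150$ and assume that $\sup|\partial_pf_i|\le c_d\,\eta$ for $1\le i\le d$. Then, almost surely, for all $k>\ell/2+4$ and all $u_0\in H^{k+\eta}$, the system \eqref{system} has a unique maximal solution that is continuous in $H^k$. It depends on $u_0$ in a locally Lipschitz way.
\end{thm}

The null set depends neither on $u_0$ nor on the $f_i$, so these may anticipate the noise. No symmetry or commutation of the matrices $\partial_pf_i$ is assumed. We do not compute $c_*$ or $c_d$, and do not claim to reach the sharp parabolicity constant of the It\^o theory.

\section{A weighted estimate on the dyadic tree}\label{sec:dyadic}

In this section $\X\in\MM^\sigma_\kappa(K,M)$ and Assumption \ref{ass:S} holds.

\subsection{A weight adapted to the noise}

For a dyadic time $t$, define
\[
w(t):=\sup_\pi\prod_{J\in\pi}2^{-\kappa}m_J,\qquad w(0):=1,
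\]
where $\pi$ ranges over the dyadic partitions of $[0,t]$.

\begin{lem}\label{lem:w}
For every dyadic interval $J$ with $|J|\le1/2$,
\begin{equation}\label{w}
m_J\,w(s_J)\le2^\kappa w(t_J),\qquad|J|^\kappa\le w(s_J),\,w(t_J)\le M|J|^{-\kappa},\qquad m_J\le2M|J|^{-\kappa}.
\end{equation}
If $[s,t]$ is partitioned into $k$ dyadic intervals, then $w(s)\le2^{\kappa k}w(t)$.
\end{lem}

\begin{proof}
Appending intervals to a partition gives the first and the last assertion. Let $|J|=2^{-n}$ and let $t$ be an endpoint of $J$. Each of $[0,t]$ and $[t,1]$ can be partitioned into at most $n$ dyadic intervals. The first fact gives $w(t)\ge2^{-\kappa n}$. The second, combined with \eqref{average}, gives $w(t)\le M2^{\kappa n}$. Finally, $J$ belongs to a dyadic partition of $[0,1]$ with $n+1$ elements, which bounds $m_J$.
\end{proof}

\subsection{The defect of the second order expansion}

We replace Assumption \ref{ass:F} by a local condition, which will also apply to differences of solutions.

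\begin{defn}\label{def:tame}
Let $\U\subset\B_b$ be convex. We call $F$ \emph{$(\eps,\Lambda)$-tame on $\U$} if it is differentiable from $\B_{(1)}$ to $\B_{(2)}^d$, twice differentiable from $\B_{(2)}$ to $\B_{(3)}^d$, and if for $z\in\U$ and $j=1,2$
\begin{gather*}
|z|_{(1)}+|F(z)|_{(2)}\le\Lambda,\qquad|F(z)|_{(1)}\le\eps|z|_b+\Lambda,\\
|DF(z)v|_{(j+1)}\le\eps|v|_{(j)}+\Lambda|v|_{(j+1)},\qquad|D^2F(z)(v,v')|_{(3)}\le\Lambda|v|_{(2)}|v'|_{(2)} .
\end{gather*}
\end{defn}

Fix such an $F$. In this section $C$ denotes constants that may depend on $\eps,\Lambda,K,M$ and on structural constants, but on nothing else. For $z,\bar z\in\U$, $v=\bar z-z$ and $j=1,2$, the definition and the mean value inequality give
\begin{equation}\label{tame}
\begin{aligned}
|G(z)|_{(2)}&\le\eps^2|z|_b+C,\qquad|G(z)|_{(3)}\le C,\\
|F(\bar z)-F(z)|_{(j+1)}&\le\eps|v|_{(j)}+C|v|_{(j+1)},\\
|G(\bar z)-G(z)|_{(3)}&\le\eps^2|v|_{(1)}+C|v|_{(2)},\\
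|F(\bar z)-F(z)-DF(z)v|_{(3)}&\le C|v|_{(2)}^2 .
\end{aligned}
\end{equation}
For a dyadic interval $J$ put
\[
e_J:=\eps|J|^{-\sigma}|\X|_J+\eps^2|J|^{-2\sigma}|\X|_J^2 .
\]
By \eqref{w},
\begin{equation}\label{Xbound}
|\X|_J\le C|J|^{\sigma-\kappa/2},\qquad e_J\le C|J|^{-\kappa}.
\end{equation}
Hence, for $z\in\U$,
\begin{equation}\label{germ}
|J|^{-\sigma}|F(z)\cdot X_J|_{(1)}+|J|^{-2\sigma}|G(z):\XX_J|_{(2)}\le e_J|z|_b+C|J|^{-\kappa}.
\end{equation}

Fix a dyadic interval $I_0=[t_0,t_0+h_0]$ with $h_0\le1/2$, and write $\hat t:=t-t_0$. For $2^{-n}\le h_0$, let $\mathcal D_n$ be the set of dyadic intervals $I\subset I_0$ with $|I|\ge2^{-n}$. Those of length $2^{-n}$ are the \emph{leaves}, and their endpoints form the grid $\mathcal G_n$. Let $f\in C(I_0;\B_{b-1})$, with supremum norm $\|f\|$. Given $u\colon\mathcal G_n\to\B_{(3)}$ and $I\in\mathcal D_n$, set
\begin{equation}\label{objects}
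\begin{gathered}
z_I:=S_Iu_{s_I},\qquad y_I:=S_I\,g_I(z_I),\qquad\NN_I:=\int_IS_{t_I,r}f_r\,dr,\\
Q_I:=u_{t_I}-z_I-y_I-\NN_I .
\end{gathered}
\end{equation}
Note that $F$ is evaluated only at the smoothed state $z_I\in\B_b$. The two quantities to be estimated are
\[
Z_I:=|z_I|_b,\qquad\rho_I:=|I|^{-3\sigma}|Q_I|_{(3)} .
\]
By \eqref{smooth},
\begin{equation}\label{drift}
|\NN_I|_\theta\lesssim|I|^{b-\theta}\|f\|\qquad\text{for fixed }\theta\in[b-1,b).
\end{equation}
If $I$ is not a leaf, let $I'$ and $I''$ be its left and right halves. We mark objects attached to them by primes. Since $z_I=S''z'$ and $\NN_I=S''\NN'+\NN''$, we have
\begin{equation}\label{split}
Q_I=S''Q'+Q''+\Theta_I,\qquad\Theta_I:=S''y'+y''-y_I .
\end{equation}

\begin{lem}\label{lem:defect}
Let $h=|I|/2$. Assume that $z_I,z',z''\in\U$, that $\|f\|\le h^{-b/4}$ and that $Z'+\rho'\le h^{-\sigma}$. Then
\[
|I|^{-3\sigma}|\Theta_I|_{(3)}\lesssim(e'+e''+e'e'')Z'+e''\rho'+Ch^{-b/3}.
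\]
\end{lem}

\begin{proof}
Write $S=S_I$, $z=z_I$ and $P:=e'Z'+\rho'+Ch^{-b/4}$. Then $P\le Ch^{-\sigma-\kappa}$. We first estimate
\[
p:=z'-z,\qquad v:=z''-z,\qquad q:=v-F(z)\cdot X' .
\]
Since $p=(\id-S'')z'$, $|z'|_{(1)}\le\Lambda$ and $2\sigma\le1$,
\begin{equation}\label{p}
|p|_{(j)}\lesssim h^{j\sigma}Z',\qquad|p|_{(j+1)}\le Ch^{j\sigma},\qquad j=1,2 .
\end{equation}
Next, $v=SF(z')\cdot X'+v_2$, where $v_2:=SG(z'):\XX'+S''(\NN'+Q')$. By \eqref{smooth}, \eqref{germ} and \eqref{drift} with $\theta=b-1$, we have $|v_2|_{(j)}\lesssim h^{j\sigma}P$ for $j=0,1,2$. The first term of $v$ obeys the same bound for $j=0,1$, and is at most $Ch^{\sigma-\kappa/2}$ in $\B_{(2)}$. Therefore
\begin{equation}\label{v}
|v|_b\lesssim P,\qquad|v|_{(1)}\lesssim h^\sigma P,\qquad|v|_{(2)}\le Ch^{\sigma-\kappa}.
\end{equation}
Finally,
\[
q=(S-\id)F(z')\cdot X'+\big(F(z')-F(z)\big)\cdot X'+v_2 .
\]
By \eqref{germ}, \eqref{tame} and \eqref{p}, each of the three terms is $\lesssim h^{2\sigma}P$ in $\B_{(2)}$. In $\B_{(3)}$ the first two are at most $Ch^{2\sigma-\kappa}$, while $|v_2|_{(3)}\le C(h^{2\sigma-\kappa}+h\|f\|+h^{3\sigma}\rho')$. Thus
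\begin{equation}\label{q}
|q|_{(2)}\lesssim h^{2\sigma}P,\qquad|q|_{(3)}\le Ch^{2\sigma-b/4}.
\end{equation}

Chen's relation reads $g_I(z)=g'(z)+g''(z)+[DF(z)(F(z)\cdot X')]\cdot X''$. It yields the decomposition $\Theta_I=S\,\mathrm I+S''\,\mathrm{II}+S\,\mathrm{III}$, where
\begin{align*}
\mathrm I&=g'(z')-g'(z),\qquad\qquad\mathrm{II}=(\id-S')\,g''(z''),\\
\mathrm{III}&=\big[F(z'')-F(z)-DF(z)v\big]\cdot X''+\big[DF(z)q\big]\cdot X''+\big[G(z'')-G(z)\big]:\XX'' .
\end{align*}
From \eqref{tame} and \eqref{p} we get
\[
|\mathrm I|_{(3)}\lesssim|X'|\,h^{2\sigma}(\eps Z'+C)+|\XX'|\,h^\sigma(\eps^2Z'+C)\lesssim h^{3\sigma}(e'Z'+Ch^{-\kappa}).
\]
Since $|z''|_b\lesssim Z'+P$, the bounds \eqref{smooth} and \eqref{germ} give
\[
|\mathrm{II}|_{(3)}\lesssim h^{3\sigma}\big(e''(Z'+P)+Ch^{-\kappa}\big).
\]
By \eqref{tame}, \eqref{v} and \eqref{q},
\begin{align*}
|\mathrm{III}|_{(3)}&\lesssim|X''|\big(Ch^{2\sigma-2\kappa}+\eps h^{2\sigma}P+Ch^{2\sigma-b/4}\big)+|\XX''|\big(\eps^2h^\sigma P+Ch^{\sigma-\kappa}\big)\\
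&\lesssim h^{3\sigma}\big(e''P+Ch^{-b/4-\kappa}\big).
\end{align*}
To conclude, note that $e''P\le e'e''Z'+e''\rho'+Ch^{-b/4-\kappa}$ and $b/4+\kappa\le b/3$.
\end{proof}

The coefficient of $\rho'$ involves only the noise on $I''$, which lies in the future of $I'$. This is what allows the weight $w$ to absorb large values of $e_J$.

\subsection{The a priori estimate}

For $\mu\in[0,b]$ and $\zeta\in[0,1]$ put
\[
\omega_I:=|I|^{-b/2}\,\hat t_I^{\,-\mu}+\zeta|I|^{-2b}.
\]
The first term allows for a singularity at the initial time. The second allows for errors on the leaves.

\begin{prop}\label{prop:apriori}
There are structural constants $c_0\in(0,1]$ and $C_0$ with the following property. Let $F$ be $(\eps,\Lambda)$-tame on $\U$, with $\eps K\le c_0$, and let $A_0\ge1$. There is $h_*>0$, depending only on $\eps,\Lambda,K,M,A_0$ and structural constants, such that the following holds whenever
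\[
h_0\le h_*,\qquad\|f\|\le h_0^{-b/4},\qquad h_0^{b/10}\le A\le A_0 .
\]
Let $t_1\in\mathcal G_n$, let $u$ be defined on $\mathcal G_n\cap[t_0,t_1]$, and put $x=u_{t_0}$. Assume that
\begin{enumerate}[label=(\alph*)]
\item\label{Ha} $|S_{t,t_0}x|_b\le A\,\hat t^{\,\kappa-b/2-\mu}$ for $0<\hat t\le h_0$;
\item\label{Hb} $z_I\in\U$ for all $I\in\mathcal D_n$ with $t_I\le t_1$;
\item\label{Hc} $\rho_I\le c_0A\zeta|I|^{\kappa-2b}$ for all leaves $I$ with $t_I\le t_1$.
\end{enumerate}
Then, for $I\in\mathcal D_n$ and $\theta\in\{0,b/4\}$,
\begin{align}
\rho_I&\le AM|I|^{-\kappa}\omega_I&&\text{if }t_I\le t_1,\label{C1}\\
|z_I-S_{t_I,t_0}x|_{(1)}&\le C_0AM\,h_0^{b/2}&&\text{if }s_I\le t_1,\label{C2}\\
|z_I-S_{t_I,t_0}x|_\theta&\le C_0AM\big(\hat t_I^{\,b/2-\kappa-\mu-\theta}+\zeta|I|^{-2b}\big)&&\text{if }s_I\le t_1.\label{C3}
\end{align}
If $\zeta=0$ and $I$ is a leaf with $t_I\le t_1$, then \eqref{C3} also holds with $u_{t_I}$ in place of $z_I$.
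\end{prop}

\begin{proof}
Put $W_I^-:=w(s_I)\omega_I$ and $W_I^+:=w(t_I)\omega_I$. By \eqref{w}, both lie between $|I|^{\kappa-b/2}$ and $2M|I|^{-\kappa-2b}$. Since $e_J\le2c_0m_J$,
\begin{equation}\label{absorb}
e_J\,w(s_J)\le4c_0\,w(t_J).
\end{equation}
The constant $c_0$ is fixed in Step 2, independently of $h_*$. We then take $h_*$ so small that every dyadic $J\subset I_0$ satisfies
\begin{equation}\label{hstar}
C|J|^{-b/3}\le c_0AW_J^+,\qquad6A_0M|J|^{-\kappa-2b}\le|J|^{-\sigma},
\end{equation}
for the finitely many constants $C$ that occur below. This is possible because $\kappa+2b<\sigma$ and $|J|^{-b/3}/(AW^+_J)\le h_0^{b/6-\kappa-b/10}$.

\smallskip
\emph{Step 1: summation over the past and over subintervals.} Fix $I\in\mathcal D_n$. For $k\ge0$, let $p_k$ be the largest point of $t_0+2^k|I|\,\{0,1,2,\dots\}$ not exceeding $t_I-2^k|I|$, and let $p_k=t_0$ if there is none. Then $p_0=s_I$, and $[p_{k+1},p_k]$ consists of at most two dyadic intervals of length $2^k|I|$. These intervals form a partition $\mathcal P(I)$ of $[t_0,s_I]$. Every $J\in\mathcal P(I)$ satisfies
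\[
|J|\le t_I-t_J\le4|J|,\qquad\text{and hence}\qquad\hat t_I\le5\hat t_J .
\]
If $|J|=2^k|I|$, then $\omega_J\le5\cdot2^{-kb/2}\omega_I$. Moreover $[t_J,s_I]$ consists of at most $2k+1$ members of $\mathcal P(I)$, so $w(t_J)\le2^{\kappa(2k+1)}w(s_I)$. Therefore
\begin{equation}\label{sum1}
\sum_{J\in\mathcal P(I)}W_J^+\lesssim W_I^- .
\end{equation}
Now let $J\subset I$ be dyadic, with $|J|=2^{-k}|I|$. Then $\hat t_J\ge2^{-k}\hat t_I$, so $\omega_J\le2^{2bk}\omega_I$. The interval $[t_J,t_I]$ can be partitioned into at most $k$ dyadic intervals, so $w(t_J)\le2^{\kappa k}w(t_I)$. There are $2^k$ such $J$, and $3\sigma-1\ge3b$. Hence
\begin{equation}\label{sum2}
\sum_{J\subset I}\Big(\frac{|J|}{|I|}\Big)^{3\sigma}W_J^+\le\sum_{k\ge0}2^{k(1-3\sigma+2b+\kappa)}W_I^+\lesssim W_I^+ .
\end{equation}

\smallskip
\emph{Step 2: induction in time.} We show by induction on the grid point $t\le t_1$ that
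\begin{equation}\label{claim}
\rho_I\le AW_I^+\quad\text{if }t_I=t,\qquad\qquad Z_I\le2AW_I^-\quad\text{if }s_I=t .
\end{equation}
Let $t_I=t$. Put $\Theta_J:=Q_J$ for leaves. Iterating \eqref{split} gives $Q_I=\sum_{J\subset I}S_{t_I,t_J}\Theta_J$, the sum being over $J\in\mathcal D_n$. If $J\subset I$ is not a leaf, both endpoints of its left half precede $t$. So the induction hypothesis bounds $Z_{J'}$ and $\rho_{J'}$, and by \eqref{hstar} Lemma \ref{lem:defect} applies. Using \eqref{absorb} on $J'$ and on $J''$, together with $\omega_{J'}\le2\omega_J$ and \eqref{hstar}, we obtain
\[
|J|^{-3\sigma}|\Theta_J|_{(3)}\lesssim c_0AW_J^+ .
\]
For leaves the same bound follows from \ref{Hc}. By \eqref{sum2}, $\rho_I\lesssim c_0AW^+_I$. This gives the first part of \eqref{claim} if $c_0$ is small.

Let $s_I=t$. Telescoping over $\mathcal P(I)$ gives
\begin{equation}\label{telescope}
z_I-S_{t_I,t_0}x=\sum_{J\in\mathcal P(I)}S_{t_I,t_J}(y_J+\NN_J+Q_J).
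\end{equation}
Every $J$ here has $t_J\le t$ and $t_I-t_J\ge|J|$. Let $\theta\in\{b-\sigma,0,b/4,b\}$. By \eqref{smooth}, \eqref{germ}, \eqref{drift} and the bounds already proved,
\begin{equation}\label{term}
\begin{aligned}
|S_{t_I,t_J}(y_J+\NN_J+Q_J)|_\theta&\lesssim|J|^{b-\theta}\big(e_JZ_J+\rho_J+C|J|^{-b/4}\big)\\
&\lesssim c_0A|J|^{b-\theta}W_J^+ .
\end{aligned}
\end{equation}
Here we used the sharper bound $\rho_J\lesssim c_0AW_J^+$ from the first part. Assumption \ref{Ha} implies $|S_{t_I,t_0}x|_b\le AW_I^-$. Taking $\theta=b$ and using \eqref{sum1}, we find $Z_I\le AW_I^-+C_1c_0AW_I^-$ with $C_1$ structural. This closes the induction if $c_0$ is small.

\smallskip
\emph{Step 3: conclusion.} We have $W_J^+\le M|J|^{-\kappa}\omega_J$, so \eqref{claim} implies \eqref{C1}. By \eqref{telescope} and \eqref{term},
\[
|z_I-S_{t_I,t_0}x|_\theta\lesssim AM\sum_{J\in\mathcal P(I)}\big(|J|^{b/2-\kappa-\theta}\,\hat t_I^{\,-\mu}+\zeta|J|^{-b-\kappa-\theta}\big).
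\]
These are geometric sums over $|I|\le|J|\le\hat t_I$. For $\theta\in\{0,b/4\}$ they give \eqref{C3}. For $\theta=b-\sigma$ each summand is at most $2|J|^{\sigma-2b-\kappa}\le2|J|^{b/2}$, which gives \eqref{C2}. Finally, if $\zeta=0$ and $I$ is a leaf, then $u_{t_I}=z_I+y_I+\NN_I$. As in \eqref{term}, $|y_I+\NN_I|_\theta\lesssim A|I|^{b-\theta}W_I^+$ for $\theta\in\{0,b/4\}$, and the last assertion follows.
\end{proof}

\section{Controlled paths and the rough convolution}\label{sec:controlled}

From now on Assumption \ref{ass:F} holds. We use the classical sewing lemma \cite{Gub}, \cite[Lemma~4.2]{FH} in the following form. Suppose that a Banach-valued $\Xi$ satisfies $|\Xi_{t,s}-\Xi_{t,r}-\Xi_{r,s}|\le C|t-s|^\beta$ with $\beta>1$. Then its Riemann sums over $[s,t]$ converge, and the limit differs from $\Xi_{t,s}$ by at most $C_\beta C|t-s|^\beta$.

\begin{lem}\label{lem:int}
Let $u$ be controlled on a compact interval. The integral $\mathcal I_{t,s}=\int_s^tS_{t,r}F(u_r)\cdot d\X_r$ exists in $\B_{(3)}$ and satisfies $\mathcal I_{t,s}=\mathcal I_{t,r}+S_{t,r}\mathcal I_{r,s}$. Moreover,
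\begin{equation}\label{int}
|\mathcal I_{t,s}-S_{t,s}g_{t,s}(u_s)|_{(3)}+|g_{t,s}(u_s)-g_{t,s}(S_{t,s}u_s)|_{(3)}\le C|t-s|^{3\gamma-b},
\end{equation}
with $C$ depending on $u$.
\end{lem}

\begin{proof}
Let $s\le r\le t$ and $h=t-s$. Besides \eqref{controlled}, we have $|\delta u_{r,s}|_0\le C$ and $|R^u_{r,s}|_{-\sigma}\le Ch^\gamma$. Since $\gamma\le\sigma$, interpolation gives
\[
|\delta u_{r,s}|_{(1)}\le Ch^{\gamma-b},\qquad|\delta u_{r,s}|_{(2)}\le Ch^\gamma,\qquad|R^u_{r,s}|_{(2)}\le Ch^{2\gamma-b}.
\]
By \ref{F1}, $G$ is Lipschitz from bounded subsets of $\B_{(1)}$ to $\B_{(3)}$. Put $\chi_{t,s}=g_{t,s}(u_s)$. Chen's relation gives
\begin{align*}
\chi_{t,r}+\chi_{r,s}-\chi_{t,s}={}&\big[F(u_r)-F(u_s)-DF(u_s)\delta u_{r,s}+DF(u_s)R^u_{r,s}\big]\cdot\delta X_{t,r}\\
&+\big[G(u_r)-G(u_s)\big]:\XX_{t,r},
\end{align*}
and this is at most $Ch^{3\gamma-b}$ in $\B_{(3)}$. Since $F(u)$ is bounded in $\B_{-\sigma}$ and $G(u)$ in $\B_{-2\sigma}$, we also have
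\[
|(S_{r,s}-\id)\chi_{t,r}|_{(3)}\le C(h^{2\sigma-b+\gamma}+h^{\sigma-b+2\gamma})\le Ch^{3\gamma-b}.
\]
As $3\gamma-b>1$, the sewing lemma applies to $\Xi_{t,s}=S_{\bar t,s}\chi_{t,s}$ for each fixed terminal time $\bar t$. This proves everything except the bound on the second term in \eqref{int}. That bound follows from $|(S_{t,s}-\id)u_s|_{(j)}\le Ch^{j\sigma-b}$ for $j=1,2$.
\end{proof}

We shall first solve the equation with a prescribed drift $f$:
\begin{equation}\label{eqf}
u_t=S_{t,t_0}x+\int_{t_0}^tS_{t,r}f_r\,dr+\int_{t_0}^tS_{t,r}F(u_r)\cdot d\X_r,\qquad t\in I_0 .
\end{equation}
We have $3\gamma-b\ge3\sigma-3b/2$. By \eqref{int}, every controlled solution of \eqref{eqf} therefore satisfies, for some $L<\infty$,
\begin{equation}\label{resid}
\rho_I\le L|I|^{-3b/2}\qquad\text{for all dyadic }I\subset I_0 .
\end{equation}

\section{Equations with critical noise: proof of Theorem \ref{thm:main}}\label{sec:proof}

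We take $c_*:=c_0/2$ and assume $\eps K\le c_*$.

\subsection{Difference quotients}

Differences are estimated by applying Proposition \ref{prop:apriori} on the scale $(\B_\theta\times\B_\theta)$, which has the same structural constants. For $\lambda\in(0,1]$ define
\[
F^\lambda(z,v):=\Big(F(z),\ \frac{F(z+\lambda v)-F(z)}\lambda\Big).
\]
This is the map $F\times F$ in the linear coordinates $(z,v)\mapsto(z,z+\lambda v)$, and the objects \eqref{objects} are covariant under linear changes of coordinates. Hence, if $u,\tilde u$ are grid functions with drifts $f,\tilde f$, the pair
\begin{equation}\label{pair}
\big(u,(\tilde u-u)/\lambda\big),\qquad\text{with coefficient $F^\lambda$ and drift }\big(f,(\tilde f-f)/\lambda\big),
\end{equation}
has states $(z_I,(\tilde z_I-z_I)/\lambda)$ and remainders $(Q_I,(\tilde Q_I-Q_I)/\lambda)$.

\begin{lem}\label{lem:double}
For every $R$ there are $\Lambda$ and $r_0>0$ such that $F$ is $(\eps,\Lambda)$-tame on $\U_R:=\{z\in\B_b:|z|_0\le R\}$ and, for all $\lambda\in(0,1]$, $F^\lambda$ is $(2\eps,\Lambda)$-tame on
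\[
\U_R^\lambda:=\big\{(z,v)\in\B_b\times\B_b:\ z\in\U_R,\ z+\lambda v\in\U_R,\ |v|_{(1)}\le r_0\big\}.
\]
\end{lem}

\begin{proof}
The first claim is immediate from \ref{F1} and \ref{F2}. Let $(z,v)\in\U_R^\lambda$, and put $z_a=z+a\lambda v$, which lies in $\U_R$ for $a\in[0,1]$. The second component of $F^\lambda$ equals $\int_0^1DF(z_a)v\,da$. It is bounded in $\B_{(2)}$. By \ref{F2}, its norm in $\B_{(1)}$ is at most
\[
\eps|v|_b+C_Rr_0(1+|z|_b+|v|_b).
\]
Its derivative in the direction $(\dot z,\dot v)$ is $DF(z_1)\dot v+\int_0^1D^2F(z_a)(v,\dot z)\,da$. For $j=1,2$, this has norm in $\B_{(j+1)}$ at most
\[
\eps|\dot v|_{(j)}+C_R|\dot v|_{(j+1)}+C_Rr_0|\dot z|_{(j)} .
\]
Choose $r_0$ with $2C_Rr_0\le\eps$. The second derivative is bounded uniformly in $\lambda$, because $D^2F$ is bounded and Lipschitz on bounded subsets of $\B_{(2)}$.
\end{proof}

\subsection{Solutions with a prescribed drift}

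For a path on $I_0$, put $\|u\|_*:=\sup_t|u_t|_0+\sup_{t>t_0}\hat t^{\,b/8}|u_t|_{b/8}$.

\begin{prop}\label{prop:Gamma}
For every $R_0$ there are $h_1>0$, $R\ge R_0$ and $C$, uniform over $\X\in\MM^\sigma_\kappa(K,M)$, such that the following holds if $h_0\le h_1$. For $|x|_{2\kappa}\le R_0$ and $\|f\|\le h_0^{-b/4}$, equation \eqref{eqf} has a controlled solution $\Gamma(x,f)$, bounded by $R$ in $\B_0$, with $\|\Gamma(x,f)\|_*\le C$. For two such sets of data,
\begin{equation}\label{lip}
\|\Gamma(x,f)-\Gamma(\tilde x,\tilde f)\|_*\le C\big(|x-\tilde x|_{2\kappa}+h_0^{b/4}\|f-\tilde f\|\big).
\end{equation}
Every controlled solution of \eqref{eqf} that is bounded by $R_0$ in $\B_0$ equals $\Gamma(x,f)$. If $\X^k\to\X$ pointwise within $\MM^\sigma_\kappa(K,M)$, the paths $\Gamma(x,f)$ converge uniformly in $\B_0$, and their terminal values converge in $\B_{b/8}$.
\end{prop}

\begin{proof}
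Define $u^n$ on $\mathcal G_n$ by $u^n_{t_0}=x$ and the scheme
\[
u^n_{t_I}=z_I+y_I+\NN_I\qquad\text{for every leaf }I .
\]
Thus $Q_I=0$ on the leaves. Throughout the proof $\mu=b/2-\kappa$.

\smallskip
\emph{Step 1: uniform bounds.} Choose $A_0\ge1$ such that $|x|_{2\kappa}\le R_0$ implies
\[
|S_{t,t_0}x|_b\le A_0\hat t^{\,2\kappa-b},\qquad|S_{t,t_0}x|_\theta\le A_0\hat t^{\,-\theta}\quad\text{for }\theta\in\{0,b/4\}.
\]
Choose $R\ge\max(R_0,A_0+C_0A_0M)$ so large that $|S_{t,s}y|_0\le R$ whenever $|y|_0\le R_0$. We apply Proposition \ref{prop:apriori} with $\U=\U_R$, $A=A_0$ and $\zeta=0$. If $z_I\in\U_R$ whenever $s_I<t_1$, then \eqref{C3} with $\theta=0$ gives $z_I\in\U_R$ also when $s_I=t_1$. By induction on $t_1$, the proposition applies on the whole grid. It gives, for $t\in\mathcal G_n$ and $I\in\mathcal D_n$,
\begin{equation}\label{unif}
|u^n_t|_0\le R,\qquad|u^n_t|_{b/4}\le R\,\hat t^{\,-b/4},\qquad z_I\in\U_R,\qquad\rho_I\le A_0M|I|^{-b}.
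\end{equation}
We may also apply it on a shorter dyadic interval $[t_0,t_0+h]$, with
\[
A(h):=\max\Big\{h^{b/10},\ \sup_{0<\hat t\le h}\hat t^{\,b-2\kappa}|S_{t,t_0}x|_b\Big\}
\]
in place of $A_0$. Since $\B_b$ is dense in $\B_{2\kappa}$, we have $A(h)\to0$ as $h\to0$. The result is
\begin{equation}\label{start}
|u^n_t-S_{t,t_0}x|_0\le C_0MA(h)\qquad\text{for }\hat t\le h .
\end{equation}

\smallskip
\emph{Step 2: dependence on the data.} Let $\tilde u^n$ be the scheme for $(\tilde x,\tilde f)$, and set
\[
\lambda:=C_2|x-\tilde x|_{2\kappa}+h_0^{b/4}\|f-\tilde f\| .
\]
Here $C_2$ is so large that $v_0:=(\tilde x-x)/\lambda$ satisfies $|v_0|_{2\kappa}\le R_0$ and $|S_{t,t_0}v_0|_{(1)}\le r_0/2$. We claim that
\begin{equation}\label{lipn}
|u^n_t-\tilde u^n_t|_\theta\le2R\lambda\,\hat t^{\,-\theta},\qquad\theta\in\{0,b/4\}.
\end{equation}
This is trivial if $\lambda=0$, and follows from \eqref{unif} if $\lambda>1$. Otherwise, apply Proposition \ref{prop:apriori} to the pair \eqref{pair}, with $\U=\U^\lambda_R$, $A=A_0$ and $\zeta=0$. Its drift has norm at most $h_0^{-b/4}$, and its remainders vanish on the leaves. We already know that $z_I,\tilde z_I\in\U_R$. Decrease $h_1$ so that $C_0A_0Mh_1^{b/2}\le r_0/2$. Then \eqref{C2} propagates the remaining condition $|\tilde z_I-z_I|_{(1)}\le r_0\lambda$ by induction on $t_1$, as in Step 1. Now \eqref{C3} gives \eqref{lipn}.

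\smallskip
\emph{Step 3: consistency.} Let $\tilde u$ be any function on $\mathcal G_n$ with $\tilde u_{t_0}=x$, and use the drift $f$ for it. Assume that $\tilde z_I\in\U_R$ for all $I\in\mathcal D_n$, and that $\tilde\rho_I\le L|I|^{-3b/2}$ on the leaves. We claim that, for $n$ large depending on $L$,
\begin{equation}\label{cons}
|u^n_t-\tilde u_t|_{(3)}\le C2^{-nb/4},\qquad t\in\mathcal G_n .
\end{equation}
Apply Proposition \ref{prop:apriori} to the pair \eqref{pair} formed from $u^n$ and $\tilde u$, with $\lambda=2^{-nb/4}$, $A=A_0$ and $\zeta=1$. Hypothesis \ref{Hc} becomes $L2^{7nb/4}\le c_0A_02^{n(2b-\kappa)}$, which holds for large $n$. As in Step 2, induction and \eqref{C2} give $|\tilde z_I-z_I|_{(1)}\le r_0\lambda$ for all $I$. On a leaf,
\[
\tilde u_{t_I}-u^n_{t_I}=(\tilde z_I-z_I)+\tilde y_I-y_I+\tilde Q_I .
\]
The last three terms are at most $C|I|^\gamma+L|I|$ in $\B_{(3)}$. This proves \eqref{cons}.

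By \eqref{unif}, we may take $\tilde u=u^{n'}|_{\mathcal G_n}$ for any $n'>n$, with $L=A_0M$. Hence $u^n_t$ converges in $\B_{(3)}$ at every dyadic time $t\in I_0$, uniformly with respect to $\X\in\MM^\sigma_\kappa(K,M)$. Call the limit $u_t$. By \eqref{resid}, we may also take for $\tilde u$ any controlled solution bounded by $R_0$. Such a solution therefore agrees with $u$ at dyadic times.

\smallskip
\emph{Step 4: the limit is a controlled solution.} By interpolation, $u^n_t\to u_t$ in $\B_{b/6}$ for $t>t_0$. Passing to the limit in \eqref{unif}, \eqref{start} and \eqref{lipn}, we obtain \eqref{start} and \eqref{lip} at dyadic times, as well as
\[
|u_t|_0\le R,\qquad|z_I|_0\le R,\qquad|u_t|_{b/6}\le C\hat t^{\,-b/6},\qquad|Q_I|_{(3)}\le C|I|^{3\sigma-b}.
\]
In the next paragraph constants may also depend on $\|f\|$.

Let $I=[s,t]\subset I_0$ be dyadic, with length $h$. By \ref{F1}, $F(z_I)$ is bounded in $\B_{-\sigma}$ and $G(z_I)$ in $\B_{-2\sigma}$. Moreover $|F(z_I)-F(u_s)|_{-2\sigma}\le Ch^\sigma$. With \eqref{smooth} and \eqref{Xbound} this gives
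\[
|y_I|_0\le Ch^{-\kappa},\qquad|y_I|_{-\sigma}\le Ch^\gamma,\qquad|y_I-F(u_s)\cdot X_I|_{-2\sigma}\le Ch^{2\gamma}.
\]
In particular $|Q_I|_0\le Ch^{-\kappa}$. Interpolating with the bound in $\B_{(3)}$ gives $|Q_I|_{-j\sigma}\le Ch^{j\sigma-\kappa}$ for $j=1,2$. Also $|(S_I-\id)u_s+\NN_I|_{-j\sigma}\le Ch^{j\sigma}$, by \eqref{smooth} and \eqref{drift}. Since $\delta u_{t,s}=(S_I-\id)u_s+y_I+\NN_I+Q_I$, we obtain \eqref{controlled} on dyadic intervals. Any interval $[s,t]$ with dyadic endpoints has a dyadic partition $\pi$ with at most two intervals of each length. The identities
\[
\delta u_{t,s}=\sum_{J\in\pi}\delta u_J,\qquad R^u_{t,s}=\sum_{J\in\pi}\Big(R^u_J+\big(F(u_{s_J})-F(u_s)\big)\cdot X_J\Big)
\]
then give first the bound on $\delta u$ and next the bound on $R^u$, for all dyadic $s<t$.

Thus $u$ is uniformly continuous in $\B_{-\sigma}$. Away from $t_0$ it is uniformly continuous in $\B_{b/8}$, by interpolation with $\B_{b/6}$. At $t_0$ it is continuous in $\B_0$, by \eqref{start}. It therefore extends to a controlled path $\Gamma(x,f)$ on $I_0$ that satisfies the stated bounds. For a dyadic time $t$ and large $k$,
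\[
u_t-S_{t,t_0}x-\int_{t_0}^tS_{t,r}f_r\,dr=\sum_{J\subset[t_0,t],\ |J|=2^{-k}}\big(S_{t,s_J}g_J(z_J)+S_{t,t_J}Q_J\big).
\]
We have $3\sigma-b\ge3\gamma-b>1$. By \eqref{int} and the bound on $Q_J$, the right-hand side converges to the rough convolution as $k\to\infty$. So \eqref{eqf} holds at dyadic times. It holds at all times because both sides are right-continuous in $\B_{(3)}$.

Finally, $u^n_t$ depends continuously on finitely many values $(X_I,\XX_I)$, and it converges to $u_t$ uniformly in $\X$. Hence $u_t$ is continuous in $\X$ at dyadic times, in $\B_{(3)}$ and, by interpolation, in $\B_{b/8}$ for $t>t_0$. The modulus of continuity of $u$ in $\B_0$ found above is uniform in $\X$. This proves the last assertion.
\end{proof}

\subsection{Smoothing, continuation and continuity of the solution map}

\begin{lem}\label{lem:smoothing}
Let $u$ be a solution of \eqref{eq} on $[0,t_*)$ that is bounded in $\B_0$. Then $\limsup_{s\uparrow t_*}|u_s|_{b/8}<\infty$. If $u$ has a limit in $\B_0$ at $t_*$, this limit belongs to $\B_{b/8}$.
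\end{lem}

\begin{proof}
Choose $R$ and $A_0\ge1$ such that $|S_{t,s}u_s|_\theta\le A_0(t-s)^{-\theta}$ for $\theta\in\{b/4,b\}$ and $|S_{t,s}u_s|_0\le R$. Take a short dyadic interval $I_0$ with $t_0<t_*\le t_0+h_0$, and a dyadic time $t_1\in(t_0,t_*)$. Apply Proposition \ref{prop:apriori} to $u|_{\mathcal G_n}$, with
\[
f_r=N(u_{\min(r,t_1)}),\qquad\U=\U_R,\qquad A=A_0,\qquad\mu=b/2+\kappa,\qquad\zeta=2^{-nb/4}.
\]
The admissible length $h_0$ does not depend on $t_1$. Hypothesis \ref{Hc} holds for large $n$, by \eqref{resid} on $[t_0,t_1]$. Letting $n\to\infty$ in \eqref{C3}, we get $|z_I|_{b/4}\le C\hat t_I^{\,-b}$ for every dyadic $I\subset I_0$ with $s_I<t_*$, where $C$ does not depend on $t_1$. If $I$ shrinks to a point $s\in(t_0,t_*)$, then $z_I\to u_s$ in $\B_0$, hence in $\B_{b/8}$. Thus $|u_s|_{b/8}\le C\hat s^{\,-b}$. The same argument applies at $s=t_*$ if the limit exists.
\end{proof}

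\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: local solutions.} Given $R_0$, let $h_1$ and $R$ be as in Proposition \ref{prop:Gamma}. By \eqref{lip} there is $h_2(R_0)\le h_1$ such that, for $h_0\le h_2(R_0)$ and $|x|_{2\kappa}\le R_0$, the map $v\mapsto\Gamma(x,N(v))$ is a $\frac12$-contraction of the closed ball of radius $R$ in $C(I_0;\B_0)$. Its fixed point solves \eqref{eq} on $I_0$. Any solution on $I_0$ that starts from $x$ and is bounded by $R_0$ in $\B_0$ is a fixed point, so it coincides with this one. The contraction is uniform in $x$ and $\X$. By Proposition \ref{prop:Gamma}, the solution in $C(I_0;\B_0)$ and its terminal value in $\B_{b/8}\subset\B_{2\kappa}$ are therefore Lipschitz in $x$ and jointly continuous in $(x,\X)$.

\smallskip
\emph{Step 2: uniqueness.} Let $u,\tilde u$ be solutions on $[0,T]$ starting from $x$, and suppose that the last time $t_*$ up to which they agree is smaller than $T$. There are arbitrarily short dyadic intervals with $t_0\le t_*<t_0+h_0$ for which $|u_{t_0}|_{2\kappa}$ stays bounded. Indeed, if $t_*$ is dyadic we take $t_0=t_*$, and otherwise we let $t_0\uparrow t_*$. In both cases the bound follows from Lemma \ref{lem:smoothing}, or from $x\in\B_{2\kappa}$ if $t_*=0$. By Step 1, $u=\tilde u$ on a sufficiently short such interval. This is a contradiction.

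\smallskip
\emph{Step 3: the maximal solution.} Solutions on adjacent intervals can be concatenated. So there is a maximal solution $u$, whose interval of existence has a right endpoint $\tau>0$. Lemma \ref{lem:smoothing} shows that $u_t\in\B_{b/8}$ for $t>0$. Call a dyadic interval $I_0$ \emph{admissible} if $h_0\le h_2(R_0)$ for some $R_0>|u_{t_0}|_{2\kappa}$.

Suppose that $u$ is bounded in $\B_0$ on $[0,\tau)$. By Lemma \ref{lem:smoothing} there is an admissible interval with $t_0<\tau\le t_0+h_0$. Then $u$ extends to $[0,t_0+h_0]$, and so $\tau=t_0+h_0$. If $\tau<1$, we could restart from the dyadic time $\tau$. Hence $u$ is defined on $[0,1]$, which proves (i).

\smallskip
\emph{Step 4: stability.} By Lemma \ref{lem:smoothing}, each $t\in(0,T]$ lies in $(t_0,t_0+h_0]$ for some admissible interval. Each dyadic $t\in[0,T]$ with $t<1$ is the left endpoint of an admissible interval. By compactness, finitely many admissible intervals cover $[0,T]$. The maximal ones among them are consecutive. Applying Step 1 on each in turn proves (ii).
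\end{proof}

\section{Further examples}\label{sec:examples}

\subsection{Fractional Brownian motion: proof of Theorem \ref{thm:gauss}}

We use two known facts \cite{CQ}, \cite[Chapter~15]{FV}. The canonical lift belongs almost surely to $\mathscr C^\gamma$ for every $\gamma\in(1/3,H)$. Its components are the $L^2(\Omega)$-limits of the iterated integrals of the dyadic piecewise linear interpolations.

Fix a dyadic partition $\pi$ of $[0,1]$. For a step function $\varphi$ and a component $B^i$, we claim that
\begin{equation}\label{dom}
\operatorname{Var}\Big(\int\varphi\,dB^i\Big)\le2\sum_{J\in\pi}\operatorname{Var}\Big(\int_J\varphi\,dB^i\Big).
\end{equation}
This is clear for $H=1/2$. For $H<1/2$, extend $\varphi$ by zero. Then
\[
\operatorname{Var}\Big(\int\varphi\,dB^i\Big)=c_H\iint_{\R^2}\frac{|\varphi(r)-\varphi(r')|^2}{|r-r'|^{2-2H}}\,dr\,dr' .
\]
Indeed, this holds for indicators of intervals by scaling, and in general by polarization. For almost every $(r,r')$, at most two of the differences $(\varphi\mathbf 1_J)(r)-(\varphi\mathbf 1_J)(r')$ are nonzero. This proves \eqref{dom}.

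Fix $i,j$, and let $Y_J$ denote either $|J|^{-H}B^i_J$ or $|J|^{-2H}\mathbb B^{ij}_J$. Let $Y^n_J$ be the same quantity for the interpolation with mesh $2^{-n}\le\min_{J\in\pi}|J|$. For $a>0$, the function $\exp(a\sum_J|Y^n_J|)$ is convex in the vector of grid increments of each single component of $B$. By Jensen's inequality, the expectation of a convex function of a centred Gaussian vector increases with the covariance. By \eqref{dom}, we may thus replace each component in turn by $\sqrt2$ times a process whose increments on the different $J\in\pi$ are independent copies of the original ones. Since $Y_J^n$ is homogeneous of degree at most two, this gives
\[
\mathbb E\exp\Big(a\sum_{J\in\pi}|Y_J^n|\Big)\le\prod_{J\in\pi}\mathbb E\exp\big(2a|Y^n_J|\big).
\]
The $Y^n_J$ are Gaussian polynomials of degree at most two. Their $L^2$ norms are uniformly bounded, by self-similarity and stationarity of the increments. By hypercontractivity, each factor is at most $2$ for some $a=a(H)>0$. Fatou's lemma now yields $\mathbb E\exp(a\sum_J|Y_J|)\le2^{\#\pi}$.

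We have $|J|^{-H}|\mathbf B|_J\le1+|J|^{-H}|B_J|+|J|^{-2H}|\mathbb B_J|$. Markov's inequality therefore gives a constant $K_1=K_1(H,d)$ such that
\[
\mathbb P\Big(\sum_{J\in\pi}|J|^{-H}|\mathbf B|_J>K_1\#\pi\Big)\le(d+d^2)\,8^{-\#\pi}.
\]
The same holds for the It\^o lift, which differs by $|J|/2$ on the diagonal. Dyadic partitions with $k$ elements correspond to binary trees with $k$ leaves, so there are at most $4^k$ of them. By the Borel--Cantelli lemma, almost surely all but finitely many $\pi$ satisfy $\sum_J|J|^{-H}|\mathbf B|_J\le K_1\#\pi$. For these $\pi$ and $K=3K_1/\kappa$,
\[
\sum_{J\in\pi}\log m_J\le\frac2K\sum_{J\in\pi}|J|^{-H}|\mathbf B|_J\le\frac23\,\kappa\,\#\pi\le\kappa\,\#\pi\,\log2 .
\]
The finitely many exceptions are absorbed into $M$.\qed

\subsection{Gradient noise: proof of Theorem \ref{thm:system}}\label{sec:system}

Take $\sigma=1/2$, $b=1/6$, $\kappa=\eta/4$ and $\B_\theta=H^{k+2\theta}(\T^\ell;\R^\nu)$, with $\|v\|_{H^s}=\|(1-\Delta)^{s/2}v\|_{L^2}$. The structural constants of the heat semigroup do not depend on $k,\ell,\nu$. Let $F_i(u)=f_i(\cdot,u,\nabla u)$ and $N(u)=f_0(\cdot,u,\nabla u)$. All the Sobolev exponents $s=k+2\theta-1$ with $\theta\ge b-1$ exceed $\ell/2+1$. Hence \ref{F1} and the assumption on $N$ hold.

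For such $s$, the Kato--Ponce commutator estimate \cite{KP} and the Sobolev embedding give
\begin{equation}\label{KP}
\|av\|_{H^s}\le\|a\|_{L^\infty}\|v\|_{H^s}+C\|a\|_{H^s}\|v\|_{H^{s-1}} .
\end{equation}
Let $\eps=c_d\eta$ and $\|z\|_{H^k}\le R$. We have $DF_i(z)v=\partial_uf_i\,v+\partial_pf_i\,\nabla v$. By Moser's estimate, the two coefficients have $H^s$ norm at most $C_R(1+\|z\|_{H^{s+1}})$. So \eqref{KP} gives
\[
\|DF_i(z)v\|_{H^s}\le\eps\|v\|_{H^{s+1}}+C_R(1+\|z\|_{H^{s+1}})\|v\|_{H^s},
\]
which is the second inequality in \ref{F2}. For the first one, let $s=k+2b-1\le k$. Apply the last estimate at level $s-1$ to
\[
\partial_j\big(F_i(z)\big)=DF_i(z)\partial_jz+(\partial_{\xi_j}f_i)(\cdot,z,\nabla z).
\]
This gives $\|\partial_jF_i(z)\|_{H^{s-1}}\le\eps\|\partial_jz\|_{H^s}+C_R$. Taking the $\ell^2$ sum over $j$, we find $\|F_i(z)\|_{H^s}\le\eps\|z\|_{H^{s+1}}+C_R$. Theorems \ref{thm:main} and \ref{thm:gauss} now apply, with $c_d=c_*/(4K_{1/2,d})$.\qed

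\begin{exa}
Let $H\in(1/3,1/2]$ and let $a_i$ be smooth. Consider
\[
du=\Delta u\,dt+\sum_{i=1}^da_i(\xi)(-\Delta)^Hu\,d\mathbf B^{H,i}_t
\]
on the same scale. By \eqref{KP}, Assumption \ref{ass:F} holds with $\sigma=H$ and $\eps=\max_i\|a_i\|_{L^\infty}$. If this number is small, the equation is well-posed for almost every path. By linearity the length of the local time step can be chosen independently of the datum, so the solution is global. Equations of this type were treated in \cite{GHN,HeN} for powers $(-\Delta)^\sigma$ with $\sigma<H$.
\end{exa}

\subsection{Optimality}

On $\R/2\pi\mathbf Z$, consider the linear system
\begin{equation}\label{model}
du=\Delta u\,dt+\sum_{i=1}^dE_i(-\Delta)^\sigma u\,d\X^i_t
\end{equation}
with constant matrices $E_i$. Let $\lambda=j^2$. The coefficient of $\cos(j\xi)$ in any mild solution equals $e^{-\lambda t}\Psi^\lambda_t$ applied to its initial value, where
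\[
d\Psi^\lambda=\lambda^\sigma\sum_iE_i\Psi^\lambda\,d\X^i,\qquad\Psi^\lambda_0=\id .
\]
We call \eqref{model} \emph{ill-posed} if there is a smooth datum for which no solution is bounded in any Sobolev space on any interval $[0,T]$.

\begin{prop}\label{prop:sharp}
\begin{enumerate}[label=(\roman*)]
\item Let $1/3<\beta\le1/2$ and $\beta<\sigma<1$. Let $d=1$ and $E_1=\eps>0$. Let $\X$ be the geometric lift of $t^\beta$, or of almost any fractional Brownian path with Hurst index $\beta$. Then \eqref{model} is ill-posed.
\item For every $\sigma\in(1/3,1/2]$ there are $2\times2$ matrices $E_1,E_2$ and a weakly geometric $\X\in\mathscr C^\sigma$ for which \eqref{model} is ill-posed.
\item Let $\sigma=1/2$, $d=1$ and $E_1=\eps>0$, and let $\X$ be the Stratonovich Brownian rough path. Almost surely, for every $k$ there is a datum in $H^k$ for which no solution is bounded in $H^k$ near $t=0$.
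\end{enumerate}
\end{prop}

\begin{proof}
In (i) and (iii) we have $e^{-\lambda t}\Psi^\lambda_t=\exp(-\lambda t+\eps\lambda^\sigma X_t)$.

(i) There are times $t_n\to0$ with $X_{t_n}\ge t_n^\beta$; in the random case this follows from the law of the iterated logarithm. Let $\lambda_n$ be the largest square with $\lambda_n^{1-\sigma}\le\frac\eps2t_n^{\beta-1}$. At time $t_n$ the exponent is at least $\lambda_nt_n\ge c\lambda_n^{q}$, where $q=(\sigma-\beta)/(1-\beta)>0$. It suffices to give these modes the initial amplitudes $\exp(-c\lambda_n^q/2)$.

(ii) Let
\[
E_1=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad E_2=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad U=e^{3E_1},\qquad V=e^{3E_2}.
\]
The matrix
\[
P=(UVU^{-1}V^{-1})(U^{-1}VUV^{-1})=\begin{pmatrix}91&-27\\27&-8\end{pmatrix}\begin{pmatrix}73&-27\\-27&10\end{pmatrix}
\]
is the flow of $d\Psi=\sum_iE_i\Psi\,dY^i$ along a planar loop $Y$ made of two squares with opposite orientations. The increment and the area of this loop vanish, hence so do all its iterated integrals of order one and two. Since $\det P=1$ and $\operatorname{tr}P=6563$, the spectral radius of $P$ exceeds $e^8$.

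On $[2^{-n},2^{1-n}]$, $n\ge1$, let $X$ run $2^n$ times through $4^{-n\sigma}Y$ at constant speed, each loop taking time $4^{-n}$. Put $X_0=0$. Complete loops do not contribute to $(X_I,\XX_I)$, and an interval $I$ contains at most two incomplete ones. An incomplete loop of duration $h\le4^{-n}$ has length at most $C4^{n(1-\sigma)}h\le Ch^\sigma$. So the iterated integrals of $X$ define a weakly geometric $\X\in\mathscr C^\sigma$.

For $\lambda=4^n$ we have $\Psi^\lambda_{2^{1-n}}=P^{2^n}\Psi^\lambda_{2^{-n}}$. The matrices $\Psi_t^\lambda$ have determinant one, because the $E_i$ are traceless and $\X$ is weakly geometric. Being $2\times2$, they have the same Euclidean operator norm as their inverses. Hence one of $\Psi^\lambda_{2^{-n}}$ and $\Psi^\lambda_{2^{1-n}}$ has norm at least $\|P^{2^n}\|^{1/2}\ge e^{4\cdot2^n}$. Since $e^{-\lambda t}\ge e^{-2\cdot2^n}$ for $t\le2^{1-n}$, there is a unit vector $v_n$ that is amplified by at least $e^{2\cdot2^n}$ at one of these two times. Take $x=\sum_ne^{-2^n}v_n\cos(2^n\xi)$.

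(iii) By the law of the iterated logarithm there are $t_n\to0$ with $X_{t_n}/\sqrt{t_n}\to\infty$. For $\lambda_n=\lfloor t_n^{-1/2}\rfloor^2$, the multiplier at time $t_n$ is at least $\exp(-1+\frac\eps2X_{t_n}/\sqrt{t_n})$, which tends to infinity. A datum in $H^k$ supported on a sufficiently sparse subsequence of these modes has the required property.
\end{proof}

\end{document}
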